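\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\ssl}{{\mathfrak{sl}}}
\newcommand{\1}{{\mathbf 1}}
\def\<{\langle}
\def\>{\rangle}
\def\a{\alpha}
\def\b{\beta}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large {\bf The irreducibility of quantum Weyl group representations: affine case}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The action of the real root Casimir operators on an integrable highest
weight module for any untwisted affine Kac-Moody algebra is investigated.
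Outside finitely many Weyl group orbits, these operators are shown to generate
the general linear Lie algebra of each weight space. It follows that the
quantum Weyl group action of the pure braid group on these weight spaces is
irreducible and has Zariski dense image.
\end{abstract}

\section{Introduction}

This paper deals with the action of the pure braid group of an untwisted
affine Kac-Moody algebra on the weight spaces of an integrable highest weight
module. We prove that the action is irreducible, and even has Zariski dense
image, for all weights outside finitely many Weyl group orbits. For finite
dimensional Lie algebras, the irreducibility problem was studied in \cite{Kw}
and \cite{MT}.

The braid group of a symmetrizable Kac-Moody algebra acts on every integrable
module for the corresponding quantum group by the quantum Weyl group operators
\cite{Lu}, and the pure braid group preserves the weight spaces. Kwon \cite{Kw}
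proved that the zero weight spaces of simple $U_q(\ssl_3)$-modules are
irreducible for the braid group, and Kwon and Lusztig conjectured the same for
$\ssl_n.$ To first order in $q-1,$ the pure braid group acts through the
Casimir operators $\kappa_\gamma$ of the $\ssl_2$-subalgebras attached to the
real roots $\gamma.$ Knutson and Procesi asked whether these operators act
irreducibly on the weight spaces of a simple module for a finite dimensional
simple Lie algebra. Millson and Toledano Laredo \cite{MT} showed that both the
conjecture and the question fail beyond $\ssl_2$ and $\ssl_3,$ because of the
Chevalley involution. On the positive side, \cite{MT} contains a proof of
irreducibility for the Cartan powers of the adjoint module of $\ssl_n,$ and a
theorem of Etingof giving irreducibility for a fixed weight space of a Verma
module with generic highest weight.

The same representations exist in affine type, where a single module supplies
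infinitely many of them, of unbounded dimension. Appel and Toledano Laredo
\cite{AT1}, \cite{AT2} identified them with the monodromy representations of
the Casimir connection. To our knowledge, their irreducibility has not been
determined. An argument for generic highest weights does not apply, since the
module is fixed and integrable while the weight varies.

We answer the affine form of the question of Knutson and Procesi as follows.
Let $V$ be an irreducible integrable highest weight module of positive level.
Then, for all weights outside finitely many Weyl group orbits, the operators
$\kappa_\gamma$ generate the whole general linear Lie algebra of the weight
space (Theorem \ref{main}). For each of these weights, the pure braid group is
Zariski dense in the general linear group of the quantum weight space (Theorem
\ref{dense}). There is no restriction on the type, the level or the highest
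weight. At level one in the simply laced types there are no exceptional orbits
at all. In general exceptional orbits do occur, and we do not determine them.

The Casimir operators preserve the degree, so the theory of vertex operator
algebras cannot be applied to them directly. We get around this by using root
vectors of very large mode, which map a weight space of large degree to weight
spaces of bounded degree. There the Casimir operators give rise to Heisenberg
operators, which change the degree, and a theorem of Dong and Wang \cite{DW}
on generators of the Cartan invariants of an affine vertex operator algebra
becomes available. The main difficulty is to show that no nonzero invariant
subspace is annihilated by these root vectors. For this we use the
$Z$-operators of \cite{LW} and \cite{LP}.

Here is the plan of the paper. In Section 2, we introduce the Casimir operators
and prove an irreducibility result for the Casimir operators together with one
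Heisenberg field. In Section 3, we show that every nonzero invariant subspace
is detected in bounded degree. In Section 4, we prove irreducibility and
determine the Lie algebra generated by the Casimir operators. In Section 5, we
pass to the pure braid group.

Our references for affine Lie algebras, vertex operator algebras and quantum
groups are \cite{K}, \cite{LL} and \cite{Lu}.

\section{The spaces $V(\lambda)$ and the operators $K_{\a,m}$}

Let $\g$ be a finite dimensional complex simple Lie algebra of rank $l,$ with
Cartan subalgebra $\h,$ root system $\Delta$ and highest root $\theta.$
Normalize the invariant form by $\<\theta,\theta\>=2,$ and use it to identify
$\h^*$ with $\h.$ Choose root vectors $x_\a$ with $\<x_\a,x_{-\a}\>=1$ such
that $x_\a^*=x_{-\a}$ for the antilinear anti-involution defining a compact
form. Thus $[x_\a,x_{-\a}]=\a.$

Let $\widehat\g$ be the untwisted affine Kac-Moody algebra of $\g$ and $W$ its
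Weyl group. Throughout, $V$ is an irreducible integrable highest weight
$\widehat\g$-module of level $k\geq1.$ Writing $a(m)$ for the action of
$a\otimes t^m,$ we have
$$[a(m),b(n)]=[a,b](m+n)+mk\<a,b\>\delta_{m+n,0}.$$
There is a positive definite Hermitian form on $V$ with $a(m)^*=a^*(-m)$
\cite[Theorem 11.7]{K}. Let $V=\oplus_{n\geq0}V_n$ be the grading for which the
highest weight vector has degree $0$ and $a(m)$ lowers the degree by $m.$ For
$\lambda\in\h,$ let $V(\lambda)$ be the subspace on which $h(0)$ acts as
$\<\lambda,h\>$ for all $h\in\h.$ The weight spaces of $V$ are the finite
dimensional spaces $V(\lambda)_n=V(\lambda)\cap V_n.$

For $w\in V(\mu)$ we have
$\|x_\a(-m)w\|^2=\|x_{-\a}(m)w\|^2+(mk-\<\mu,\a\>)\|w\|^2.$ Hence
\begin{equation}\label{inj}
x_\a(-m)\ \text{ is injective on }V(\mu)\ \text{ if }\ mk>\<\mu,\a\>.
\end{equation}
In particular, $V(\mu)\neq0$ implies $V(\mu+\a)\neq0.$ In the same way,
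$\a(-m)$ is injective for $m>0.$

For $\a\in\Delta$ and $m\in\Z,$ set
$$K_{\a,m}=x_{-\a}(-m)x_\a(m).$$
This operator preserves every weight space and is self-adjoint. Its eigenvalues
lie in $\frac{\<\a,\a\>}{2}\Z$ by the representation theory of $\ssl_2.$ On
$V(\lambda)_n$ we have
\begin{equation}\label{flip}
K_{-\a,-m}=K_{\a,m}+\<\lambda,\a\>+mk,\qquad K_{\a,m}=0\ \text{ for }m>n.
\end{equation}
So $K_{\a,m}$ is a scalar on $V(\lambda)_n$ if $|m|>n.$ The Casimir operator of
the real root $\gamma=\a+m\delta$ is
$$\kappa_\gamma=K_{\a,m}+K_{-\a,-m}.$$

We call a subspace of $V(\lambda)_n$ {\em invariant} if it is stable under all
$K_{\a,m},$ or equivalently under all $\kappa_\gamma.$ The orthogonal
complement of an invariant subspace is invariant. We denote by
$\cc(\lambda,n)$ the Lie subalgebra of $\gl(V(\lambda)_n)$ generated by the
identity and the $K_{\a,m}.$

Recall that $V$ is an irreducible module for the universal affine vertex
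operator algebra $V(k,0)$ of $\g.$ Let $V(k,0)(0)$ be the subalgebra of
$\h$-invariants. We need the following result \cite[Theorem 2.1]{DW}.

\begin{thm}[Dong and Wang]\label{dw}
The vectors $h(-1)\1$ for $h\in\h,$ together with the vectors
$x_{-\a}(-2)x_\a(-1)\1$ for the positive roots $\a,$ generate the vertex
operator algebra $V(k,0)(0).$
\end{thm}

\begin{prop}\label{gen}
Let $\b\in\Delta,$ and let $M$ be a nonzero graded subspace of $V(\mu)$ which
is stable under all $K_{\a,m}$ and all $\b(d),$ $d\in\Z.$ Then $M=V(\mu).$
\end{prop}

\begin{proof}
Let $\a$ be a root with $\<\a,\b\>\neq0,$ and let $d\neq0.$ Put
$A_m=x_{-\a}(d-m)x_\a(m).$ Then
$$[\b(d),K_{\a,m}]=\<\a,\b\>(A_{m+d}-A_m).$$
For $w\in M$ this gives $A_mw-A_{m+|d|}w\in M.$ Since $A_mw=0$ for large $m,$
we get $A_mw\in M$ for all $m.$ The same holds with $-\a$ in place of $\a.$
Subtracting, we see that $M$ is stable under
$[x_\a(m),x_{-\a}(d-m)]=\a(d).$ We may therefore repeat the argument with $\a$
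in place of $\b.$ As $\Delta$ is irreducible, $M$ is stable under $h(d)$ and
$x_{-\a}(a)x_\a(b)$ for all $h\in\h,$ $\a\in\Delta$ and $a,b,d\in\Z.$

On any given vector, each mode of a generator in Theorem \ref{dw} acts as a
finite linear combination of these operators. So $M$ is a
$V(k,0)(0)$-submodule. Let $0\neq w\in M.$ Since $V$ is irreducible, it is
spanned by the vectors $u_nw$ with $u\in V(k,0)$ and $n\in\Z$
\cite[Proposition 4.5.6]{LL}. Comparing $\h$-weights, we find that $V(\mu)$ is
spanned by those with $u\in V(k,0)(0).$ Thus $M=V(\mu).$
\end{proof}

We will use this result in a form which involves only finitely many degrees.

\begin{lem}\label{trunc}
Given $\mu,$ $\b\in\Delta$ and $s_0\geq0,$ there is $s_1\geq s_0$ with the
following property. Suppose that $M_s\subset V(\mu)_s$ for $0\leq s\leq s_1$
are invariant subspaces, and that $\b(s'-s)M_{s'}\subset M_s$ for all
$s\neq s'$ in this range. Then $M_{s_0}$ is $0$ or $V(\mu)_{s_0}.$
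\end{lem}

\begin{proof}
Consider the products of total degree zero of operators $K_{\a,m}$ and
$\b(d),$ $d\neq0.$ By Proposition \ref{gen}, their span acts irreducibly on
$V(\mu)_{s_0},$ if this space is nonzero. By Burnside's theorem, finitely many
of them span ${\rm End}\,V(\mu)_{s_0}.$ Choose $s_1$ so that, starting in
degree $s_0,$ none of these finitely many products passes through a degree
larger than $s_1.$ Then each of them preserves $M_{s_0}.$
\end{proof}

\section{Invariant subspaces of $V(\lambda)_n$}

In this section we show that a nonzero invariant subspace of $V(\lambda)_n$ is
mapped nontrivially to a space of bounded degree by some $x_\b(m).$ We begin
with a finiteness lemma. Set
$$R(\mu)=\{u\in V(\mu)\,|\,x_{-\a}(a)x_\a(b)u=0\text{ for all }\a\in\Delta
\text{ and }a+b>0\}.$$

\begin{lem}\label{fin}
The graded space $R(\mu)$ is finite dimensional.
\end{lem}

\begin{proof}
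By \eqref{inj}, there is $b_0\geq1$ such that $x_{-\a}(1-b)$ is injective on
$V(\mu+\a)$ for all $\a\in\Delta$ and $b\geq b_0.$ Hence $x_\a(b)R(\mu)=0$ for
$b\geq b_0.$ Taking commutators, we see that $\g\otimes t^{2b_0}\C[t]$
annihilates $R(\mu).$ So $R(\mu)$ is orthogonal to
$J=(\g\otimes t^{-2b_0}\C[t^{-1}])V,$ and it is enough to show that $V/J$ is
finite dimensional.

This is the usual argument for conformal blocks (see \cite{TUY}). The space
$V/J$ is generated by the image of $V_0$ as a module for the finite dimensional
Lie algebra $\g\otimes(t^{-1}\C[t^{-1}]/t^{-2b_0}\C[t^{-1}]).$ The simply
connected group of $\g$ acts on $V,$ and the conjugates $x$ of $x_\theta$ under
this group span $\g.$ For such $x,$ the operators $x(-m)$ are locally nilpotent
by integrability. So the Lie algebra above has a basis acting locally
nilpotently, and the PBW theorem finishes the proof.
\end{proof}

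Next we consider the Fock space
$F=S(\h\otimes t^{-1}\C[t^{-1}])=\oplus_{j\geq0}F_j$ of level $k.$ For
$\a\in\Delta$ define operators on $F$ by
\begin{align*}
L_\a&=\sum_{m>0}\a(-m)\a(m),\\
C_\a&=\sum_{a,b>0}\bigl(\a(-a-b)\a(a)\a(b)+\a(-a)\a(-b)\a(a+b)\bigr).
\end{align*}

\begin{lem}\label{fock}
If $l\geq2,$ then each $F_j$ is irreducible under the operators $L_\a$ and
$C_\a,$ $\a\in\Delta.$
\end{lem}

\begin{proof}
Let $F'\neq0$ be a stable subspace. Write
$F=\otimes_{m>0}S(\h\otimes t^{-m}).$ For $X\in\gl(\h),$ let $X^{(m)}$ be the
derivation of the $m$-th factor induced by $X.$ With $p_\a(h)=\<\a,h\>\a,$ we
have $L_\a=k\sum_{m=1}^jm\,p_\a^{(m)}$ on $F_j.$

Choose roots $\a,\gamma$ which are neither orthogonal nor proportional, and let
$u=[p_\a,p_\gamma]\neq0.$ As $p_\a/\<\a,\a\>$ is an idempotent,
$({\rm ad}\,p_\a)^2u=\<\a,\a\>^2u.$ So $({\rm ad}\,L_\a)^{2r}[L_\a,L_\gamma]$
is a nonzero multiple of $\sum_{m=1}^jm^{2r+2}u^{(m)}$ for every $r\geq0.$ By
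the Vandermonde determinant, each $u^{(m)}$ preserves $F'.$

The subspace ${\mathfrak i}_m=\{X\in\gl(\h)\,|\,X^{(m)}F'\subset F'\}$ is
stable under all ${\rm ad}\,p_\a,$ since
$[L_\a,X^{(m)}]=mk[p_\a,X]^{(m)}.$ We claim that the $p_\a$ span the symmetric
endomorphisms of $\h.$ Indeed, the sum of the simple roots along any path in
the Dynkin diagram is a root. By induction on the length of the path, a
quadratic form which vanishes on all roots is zero, and the claim follows. The
symmetric endomorphisms generate $\gl(\h).$ Thus ${\mathfrak i}_m$ is an ideal
containing $u,$ and so it contains $\ssl(\h).$

For a partition $\rho$ of $j$ with $a_m$ parts equal to $m,$ let
$F_\rho=\otimes_mS^{a_m}(\h\otimes t^{-m}).$ Since $l\geq2,$ these are pairwise
inequivalent irreducible modules for $\oplus_m\ssl(\h)^{(m)}.$ Hence $F'$ is a
sum of some of the $F_\rho.$ Suppose that $\rho'$ is obtained from $\rho$ by
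joining two parts or by splitting one part in two. Then the component in
$F_{\rho'}$ of $C_\a\prod_i\a(-\rho_i)$ is a positive multiple of
$\prod_i\a(-\rho'_i).$ So $F_\rho\subset F'$ implies $F_{\rho'}\subset F'.$ Any
two partitions of $j$ are linked by such moves, and therefore $F'=F_j.$
\end{proof}

Let $\Omega(\lambda)=\{v\in V(\lambda)\,|\,h(m)v=0\text{ for }h\in\h,\ m>0\}.$
Then $V(\lambda)=F\otimes\Omega(\lambda)$ and
$$V(\lambda)_n=\oplus_iF_{n-i}\otimes\Omega(\lambda)_i.$$
As in \cite{LW} and \cite{LP}, the field $x_\a(z)=\sum_mx_\a(m)z^{-m}$ factors
as
\begin{equation}\label{Z}
x_\a(z)=\exp\Bigl(\sum_{m>0}\frac{\a(-m)z^m}{km}\Bigr)
\exp\Bigl(-\sum_{m>0}\frac{\a(m)z^{-m}}{km}\Bigr)\otimes Z_\a(z),
\end{equation}
where $Z_\a(z)=\sum_mZ_\a(m)z^{-m}$ and $Z_\a(m)$ maps $\Omega(\lambda)_i$ to
$\Omega(\lambda+\a)_{i-m}.$

We come to the main result of this section.

\begin{prop}\label{reach}
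Given $\lambda$ and $\b\in\Delta,$ there is $s_0\geq0$ with the following
property. For every $n$ and every nonzero invariant subspace $P$ of
$V(\lambda)_n,$ we have $x_\b(n-s)P\neq0$ for some $0\leq s\leq s_0.$
\end{prop}

\begin{proof}
The argument depends on the rank.

{\bf Case 1.} $l=1.$ Write $e=x_\b,$ $f=x_{-\b}$ and $h=\b.$ By \eqref{inj},
there is a largest integer $m_0$ with $e(m_0)P\neq0.$ We will show that
$e(m_0)P\subset R(\lambda+\b).$ Then $n-m_0$ is bounded by Lemma \ref{fin}, as
required.

Write $u\equiv u'$ if $(u-u')P=0.$ Since $P$ is invariant, $u\equiv0$ implies
$[u,e(q)f(-q)]\equiv0$ for all $q\in\Z.$ Let $m>m_0.$ Applying this to
$e(m)\equiv0,$ we get
\begin{equation}\label{eh}
e(q)h(m-q)\equiv0\quad\text{for all }q.
\end{equation}
Here and below, every central term is a multiple of $e(m)$ or of an operator
in \eqref{eh}, and so can be dropped.

Put $B(i,j)=e(i)e(j)f(m-i-j)=B(j,i).$ Let $q+r+s=m.$ The commutator of
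$e(q+r)h(s)\equiv0$ with $e(q)f(-q)$ gives
$$e(q)h(r)h(s)\equiv2B(q+r,q)-2B(q+r,q+s).$$
Interchanging $r$ and $s$ and subtracting, we obtain
$B(q+r,q)\equiv B(q+s,q).$ That is,
\begin{equation}\label{refl}
B(p,q)\equiv B(m+q-p,q)\quad\text{for all }p,q.
\end{equation}
If $i>m_0,$ then moving $e(i)$ to the right gives
$B(i,j)\equiv e(j)h(m-j)\equiv0.$ By \eqref{refl}, $B(p,q)\equiv0$ whenever
$p\leq q.$ By symmetry, $B(p,q)\equiv0$ for all $p,q.$

Now let $d=a+b>0$ and take $m=m_0+d.$ Then
$$e(a)f(b)e(m_0)\equiv B(a,m_0)-e(a)h(m-a)\equiv0$$
and
\begin{equation}\label{vac}
h(d)e(m_0)=e(m_0)h(d)+2e(m)\equiv0.
\end{equation}
It follows that $f(b)e(a)e(m_0)\equiv0$ as well. Thus
$e(m_0)P\subset R(\lambda+\b).$

{\bf Case 2.} $l\geq2.$ Let $\{h_i\}$ be an orthonormal basis of $\h,$ and let
$E=\frac1k\sum_{m>0}\sum_ih_i(-m)h_i(m).$ This operator acts as $j$ on
$F_j\otimes\Omega(\lambda).$ The Sugawara formula reads
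$$2(k+h^\vee)L(0)=\sum_ih_i(0)^2+2kE+
\sum_{\a\in\Delta}\Bigl(K_{\a,0}+2\sum_{m>0}K_{\a,m}\Bigr),$$
where $h^\vee$ is the dual Coxeter number. Since $L(0)$ is a scalar on $V_n,$
the space $P$ is stable under $E.$ So $P=\oplus_iP^i$ with
$P^i\subset F_{n-i}\otimes\Omega(\lambda)_i.$ Let $i$ be minimal with
$P^i\neq0,$ and put $j=n-i.$

Fix $\a\in\Delta,$ and let ${\mathbb K}=\C((y)).$ We extend scalars to
${\mathbb K}$ when necessary. By \eqref{Z},
$x_{-\a}(z)x_\a(yz)=\Phi(z,y)\otimes\Psi(z,y),$ where
\begin{align*}
\Phi(z,y)&=\ :\exp\Bigl(\sum_{m\neq0}\frac{1-y^{-m}}{km}\a(m)z^{-m}\Bigr):\
=\sum_d\Phi_d(y)z^{-d},\\
\Psi(z,y)&=(1-y)^{-\<\a,\a\>/k}Z_{-\a}(z)Z_\a(yz)=\sum_d\Psi_d(y)z^{-d}.
\end{align*}
The operators $\Phi_d$ and $\Psi_d$ lower the degree by $d.$ Their matrix
entries lie in $\C[y,y^{-1}]$ and in ${\mathbb K},$ respectively. Comparing
coefficients of $z^{-d},$ we get
\begin{equation}\label{factor}
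\sum_mx_{-\a}(d-m)x_\a(m)y^{-m}=\sum_a\Phi_{d-a}(y)\otimes\Psi_a(y).
\end{equation}
For $d=0$ the left side is $\sum_mK_{\a,m}y^{-m},$ which preserves
$P\otimes{\mathbb K}.$ Taking components, we obtain
\begin{equation}\label{comp}
(\Phi_{-a}\otimes\Psi_a)P^i\subset P^{i-a}\otimes{\mathbb K}
\quad\text{for all }a.
\end{equation}

We first bound $i.$ For $a>0$ we have
$\Phi_{-a}(y)=\frac{y-1}{k}\a(-a)+O((y-1)^2).$ So $\Phi_{-a}$ is injective on
$F_j\otimes{\mathbb K}.$ Since $P^{i-a}=0,$ \eqref{comp} gives
$(1\otimes\Psi_a)P^i=0.$ Choose $v\in P^i$ and a linear form $\psi$ on $F_j$
such that $u=(\psi\otimes1)v\neq0.$ Then $\Psi_au=0$ for all $a>0$ and all
$\a.$ As $\Phi_b1=0$ for $b>0,$ the right side of \eqref{factor} annihilates
$1\otimes u$ whenever $d>0.$ Thus $1\otimes u\in R(\lambda).$ By Lemma
\ref{fin}, $i\leq i_0$ for some $i_0$ independent of $n$ and $P.$

Let $F'$ be the smallest subspace of $F_j$ with
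$P^i\subset F'\otimes\Omega(\lambda)_i.$ We show next that $F'=F_j.$ By
\eqref{flip}, the restriction of $(1-y)^2\sum_mK_{\a,m}y^{-m}$ to
$V(\lambda)_i$ is a Laurent polynomial in $y$ whose value at $y=1$ is $k$ times
the identity. By \eqref{factor}, its diagonal block on
$F_0\otimes\Omega(\lambda)_i$ is $(1-y)^2\Psi_0(y).$ Hence $\Psi_0$ is
invertible on $\Omega(\lambda)_i\otimes{\mathbb K}.$ Applying
$1\otimes\Psi_0^{-1}$ to \eqref{comp} with $a=0,$ we get
$$(\Phi_0\otimes1)P^i\subset F'\otimes\Omega(\lambda)_i\otimes{\mathbb K}.$$
So every coefficient of the Laurent polynomial $\Phi_0(y)$ preserves $F'.$

Put $y=e^\tau.$ Then $(1-y^{-m})/m=e^{-m\tau/2}(\tau+O(\tau^3)),$ and the
factors $e^{-m\tau/2}$ cancel in each monomial of degree zero. Therefore
$$\Phi_0(e^\tau)=1+\frac{\tau^2}{k^2}L_\a+\frac{\tau^3}{2k^3}C_\a+O(\tau^4).$$
So $F'$ is stable under $L_\a$ and $C_\a$ for all $\a,$ and $F'=F_j$ by Lemma
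\ref{fock}.

Finally, define a linear form $\varphi$ on $F_j$ as follows: the component in
$F_0$ of $\exp(-\sum_{m>0}\b(m)z^{-m}/km)w$ is $\varphi(w)z^{-j}.$ This form is
nonzero, as one sees by taking $w=\b(-j),$ or $w=1$ if $j=0.$ Since $F'=F_j,$
there is $v\in P^i$ with $u=(\varphi\otimes1)v\neq0.$ Fix an integer $c\geq0$
with $ck>\<\lambda,\b\>.$ Then $x_\b(-c)(1\otimes u)\neq0$ by \eqref{inj}. So
\eqref{Z} shows that $Z_\b(m)u\neq0$ for some $m\geq-c.$ Again by \eqref{Z},
the component of $x_\b(j+m)v$ in $F_0\otimes\Omega(\lambda+\b)$ is
$1\otimes Z_\b(m)u.$ Thus $x_\b(j+m)P\neq0,$ and this space lies in degree
$i-m\leq i_0+c.$ We may take $s_0=i_0+c.$
\end{proof}

\section{The Lie algebra $\cc(\lambda,n)$}

Fix $\lambda$ with $V(\lambda)\neq0.$ For $\b\in\Delta,$ put $\mu=\lambda+\b$
and consider the mutually adjoint maps
$$\pi_s=x_\b(n-s):V(\lambda)_n\to V(\mu)_s,\qquad
\iota_s=x_{-\b}(s-n):V(\mu)_s\to V(\lambda)_n.$$
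Note that $\iota_s\pi_s=K_{\b,n-s}.$ Set $c_s=\<\mu,\b\>+(n-s)k.$

\begin{lem}\label{compress}
Let $s,s'\geq0.$

(1) If $s+s'<n,$ then $\pi_s\iota_{s'}=\b(s'-s)$ for $s\neq s',$ and
$\pi_s\iota_{s'}=c_s$ for $s=s'.$

(2) If $|m|<n-2s,$ then on $V(\mu)_s$ we have
$$\pi_sK_{\a,m}\iota_s=(c_s+\varepsilon)K_{\a,m}+\text{a scalar},$$
where $\varepsilon$ depends only on $\a$ and $\b.$ If $\a=\b,$ then
$\varepsilon=-\<\b,\b\>.$
\end{lem}

\begin{proof}
The operator $x_\b(n-s)$ annihilates $V(\mu)_{s'}$ for reasons of degree. So
$\pi_s\iota_{s'}=[x_\b(n-s),x_{-\b}(s'-n)],$ which gives (1).

For (2), let $N=n-s,$ and put
$$a=x_\b(N),\quad b=x_{-\b}(-N),\quad p=x_{-\a}(-m),\quad q=x_\a(m).$$
Let $\xi=[x_\b,x_{-\a}]$ and $\nu=\<\xi,\xi^*\>.$ Then $[a,p]=\xi(N-m)$ and
$[q,b]=\xi^*(m-N).$ For $w\in V(\mu)_s,$ the vectors $aw,$ $aqw,$ $[a,p]w$ and
$[a,p]qw$ have negative degree, and so vanish. Therefore
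$$apqbw=\bigl(p[a,b]q+[[a,p],b]q+p[a,[q,b]]+[[a,p],[q,b]]\bigr)w.$$
The first term is $(c_s+\<\a,\b\>)K_{\a,m}w.$ The invariance of the form gives
$[\xi,x_{-\b}]=-\nu x_{-\a}$ and $[x_\b,\xi^*]=-\nu x_\a.$ So the second and
third terms both equal $-\nu K_{\a,m}w.$ The last operator is
$[\xi,\xi^*](0)+(N-m)k\nu,$ which is a scalar on $V(\mu).$ This proves (2) with
$\varepsilon=\<\a,\b\>-2\nu.$ If $\a=\b,$ then $\xi=\b$ and $\nu=\<\b,\b\>.$
\end{proof}

\begin{prop}\label{irr}
For all sufficiently large $n,$ the Lie algebra $\cc(\lambda,n)$ acts
irreducibly on $V(\lambda)_n.$
\end{prop}

\begin{proof}
Fix $\b.$ Take $s_0$ from Proposition \ref{reach} and then $s_1$ from Lemma
\ref{trunc}. Let $n>3s_1$ be so large that $c_s+\varepsilon\neq0$ for all
$s\leq s_1$ and all the constants $\varepsilon$ of Lemma \ref{compress}.

Let $P$ be a nonzero invariant subspace, and set $M_s=\pi_sP$ for
$0\leq s\leq s_1.$ Then $\iota_sM_s=K_{\b,n-s}P\subset P.$ By Lemma
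\ref{compress} (1), for $s\neq s'$ we have
$$\b(s'-s)M_{s'}=\pi_s\iota_{s'}M_{s'}\subset M_s.$$
Also $\pi_sK_{\a,m}\iota_sM_s\subset M_s.$ By Lemma \ref{compress} (2), $M_s$
is stable under $K_{\a,m}$ for $|m|\leq s.$ The remaining $K_{\a,m}$ are
scalars on $V(\mu)_s,$ so $M_s$ is invariant.

By Proposition \ref{reach}, $M_s\neq0$ for some $s\leq s_0.$ Since $\b(-d)$ is
injective for $d>0,$ it follows that $M_{s_0}\neq0.$ Lemma \ref{trunc} now
gives $\pi_{s_0}P=V(\mu)_{s_0}\neq0.$

If $P^\perp\neq0,$ then in the same way $\pi_{s_0}P^\perp=V(\mu)_{s_0}.$ But
$\pi_{s_0}P$ and $\pi_{s_0}P^\perp$ are orthogonal, because
$\pi_{s_0}^*\pi_{s_0}$ preserves $P.$ Hence $P^\perp=0.$
\end{proof}

To identify $\cc(\lambda,n)$ we use the fact that it contains idempotents of
bounded rank. The next lemma is a simple instance of known results on
irreducible linear groups with an element of small rank (compare \cite{S},
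\cite{GS}). We include a proof.

\begin{lem}\label{small}
Let $\cc\subset\gl(U)$ be an irreducible Lie subalgebra which contains the
identity and a nonzero idempotent $p$ of rank at most $r.$ Assume that
$\dim U>16r^3.$ Then $U=U_1\otimes U_2$ with $\dim U_2\leq r,$ and
$$\cc=\gl(U_1)\otimes1+1\otimes\cc_2$$
for some subalgebra $\cc_2\subset\ssl(U_2).$
\end{lem}

\begin{proof}
The algebra $\cc$ is the sum of the scalars and a semisimple ideal, and $U$ is
a tensor product of irreducible modules for the simple ideals. Since $p$ has
exactly two eigenvalues, it has a nonzero component $H$ in exactly one simple
ideal ${\mathfrak s}.$ Let $U_1$ be the corresponding factor and $U_2$ the
product of the others. Then $p=p_1\otimes1$ for an idempotent $p_1$ of rank
$r_1\leq r,$ and $\dim U_2\leq r.$ Put $d=\dim U_1,$ so that $d>16r^2.$ The
eigenvalues of $H$ on $U_1$ are $1-r_1/d$ and $-r_1/d.$

Choose a Cartan subalgebra of ${\mathfrak s}$ containing $H,$ and let $\ell$ be
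its dimension. Since ${\mathfrak s}$ is simple, there are $\ell$ linearly
independent roots which do not vanish on $H.$ A root vector for such a root, or
for its negative, maps one eigenspace of $H$ to the other and annihilates the
latter. So it has rank at most $r$ on $U_1,$ and the corresponding coroot has
rank at most $2r.$ No weight of $U_1$ is zero, as $H$ is invertible. Thus every
weight of $U_1$ is nonzero on one of these $\ell$ coroots, and $d\leq2r\ell.$

It follows that $\ell>8r$ and $d<\ell^2/2.$ By the Weyl dimension formula, a
nontrivial irreducible module of dimension less than $\ell^2/2$ for a simple
Lie algebra of rank $\ell>8$ is the natural module of a classical algebra or
its dual. In the orthogonal and symplectic cases, the eigenvalues of $H$ would
be symmetric about $0.$ This would give $d=2r_1,$ which is false. So
${\mathfrak s}=\ssl(U_1).$
\end{proof}

\begin{thm}\label{main}
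Let $V$ be an irreducible integrable highest weight $\widehat\g$-module of
positive level. For every weight of $V$ outside finitely many $W$-orbits, the
Casimir operators $\kappa_\gamma$ of the real roots generate the Lie algebra of
all endomorphisms of the weight space.
\end{thm}

\begin{proof}
We first fix $\lambda$ and show that $\cc(\lambda,n)=\gl(U)$ for large $n,$
where $U=V(\lambda)_n.$ For each $\b\in\Delta$ choose $s_\b$ with
$V(\lambda+\b)_{s_\b}\neq0.$ Let $r$ be the largest dimension of the spaces
$V(\lambda+\b)_s$ with $\b\in\Delta$ and $s\leq2s_\b.$ By Lemma \ref{compress}
(1), for $s=s_\b$ and large $n$ the operator
$$p_\b'=c_s^{-1}K_{\b,n-s}=c_s^{-1}\iota_s\pi_s$$
is a nonzero idempotent of rank at most $r.$ Also $\dim U\to\infty$ as
$n\to\infty,$ since $\dim F_j\to\infty.$ By Proposition \ref{irr}, Lemma
\ref{small} applies for large $n,$ and gives $U=U_1\otimes U_2$ with
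$\dim U_1>r.$

Let $\b\in\Delta,$ $s=s_\b$ and $m\geq0.$ Write
$$K_{\b,m}=X\otimes1+1\otimes Y,\qquad Y\in\cc_2.$$
The operator $Y$ is diagonalizable and has trace zero. We claim that $Y=0.$ It
is enough to show that any two eigenvalues $y,y'$ of $Y$ are equal.

Suppose first that $m\geq n-2s.$ Then $K_{\b,m}$ factors through
$V(\lambda+\b)_{n-m},$ and so has rank at most $r.$ If $y\neq y',$ this rank is
at least ${\rm rank}(X+y)+{\rm rank}(X+y')\geq\dim U_1>r,$ a contradiction. In
particular, $p_\b'\in\gl(U_1)\otimes1,$ and its image has the form
$U_1'\otimes U_2$ with $U_1'\neq0.$

Suppose now that $0\leq m<n-2s.$ The restriction of $p_\b'K_{\b,m}$ to
$U_1'\otimes U_2$ has the form $X'\otimes1+1\otimes Y.$ The map $\iota_s$
identifies $V(\lambda+\b)_s$ with $U_1'\otimes U_2,$ and by Lemma
\ref{compress} (2) this restriction corresponds to
$$c_s^{-1}\pi_sK_{\b,m}\iota_s=
\Bigl(1-\frac{\<\b,\b\>}{c_s}\Bigr)K_{\b,m}+\text{a scalar}.$$
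Hence
$$y-y'=\Bigl(1-\frac{\<\b,\b\>}{c_s}\Bigr)b,$$
where $b$ is a difference of two eigenvalues of $K_{\b,m}$ on
$V(\lambda+\b)_s.$ The number $y-y'$ is itself a difference of two eigenvalues
of $K_{\b,m}$ on $U.$ So both $b$ and $y-y'$ lie in $\frac{\<\b,\b\>}{2}\Z,$
and therefore $2b/c_s\in\Z.$ But $b$ is bounded independently of $m$ and $n,$
since $K_{\b,m}$ vanishes on $V(\lambda+\b)_s$ for $m>s,$ while $c_s\to\infty$
as $n\to\infty.$ For large $n$ we conclude that $b=0$ and $y=y'.$ The claim is
proved.

By \eqref{flip}, all the generators of $\cc(\lambda,n)$ now lie in
$\gl(U_1)\otimes1.$ Irreducibility forces $\dim U_2=1,$ and so
$\cc(\lambda,n)=\gl(U).$

The Lie algebra generated by the $\kappa_\gamma$ has the same derived algebra
as $\cc(\lambda,n),$ and so contains $\ssl(U).$ By \eqref{flip}, it also
contains the nonzero scalar $\kappa_{\a+m\delta}=\<\lambda,\a\>+mk$ for large
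$m.$ Thus it equals $\gl(U).$

Finally, each $w\in W$ lifts to an operator on $V$ which permutes the weight
spaces according to $w$ and conjugates $\kappa_\gamma$ to $\kappa_{w\gamma}$
\cite[Section 3.8]{K}. Every weight of $V$ is $W$-conjugate to a dominant one.
If the weight of $V(\lambda)_n$ is dominant, then $\lambda$ is a dominant
integral weight of $\g$ with $\<\lambda,\theta\>\leq k.$ There are only
finitely many such $\lambda,$ and for each of them we have excluded only
finitely many $n.$
\end{proof}

For the modules of Frenkel and Kac there are no exceptions.

\begin{prop}\label{one}
If $\g$ is simply laced and $k=1,$ then the conclusion of Theorem \ref{main}
holds for every weight of $V.$
\end{prop}

\begin{proof}
By \cite{FK}, $\Omega(\mu)$ is one dimensional whenever $V(\mu)\neq0.$ Let
$U=V(\lambda)_n\neq0$ and $\b\in\Delta.$ Let $s$ be the degree of
$\Omega(\lambda+\b),$ so that $V(\lambda+\b)_s=\Omega(\lambda+\b).$

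Let $P$ be a nonzero invariant subspace of $U.$ The proof of Proposition
\ref{reach} produces $m$ such that $x_\b(m)P$ has a nonzero component in
$F_0\otimes\Omega(\lambda+\b);$ in Case 1 this is \eqref{vac}. So $m=n-s$ and
$\pi_sP=V(\lambda+\b)_s.$ As in the proof of Proposition \ref{irr}, it follows
that $U$ is irreducible. Moreover, $K_{\b,n-s}$ is a nonzero multiple of an
orthogonal projection $p$ of rank one.

Let $U'$ and $U''$ be the image and kernel of $p.$ The eigenspaces of
${\rm ad}\,p$ give $\cc(\lambda,n)=\cc_{-1}\oplus\cc_0\oplus\cc_1,$ with
$\cc_{-1}\subset{\rm Hom}(U',U'').$ The subspace $U'+\cc_{-1}U'$ is invariant,
and so equals $U.$ Since $\dim U'=1,$ this means that
$\cc_{-1}={\rm Hom}(U',U'').$ Taking adjoints, $\cc_1={\rm Hom}(U'',U').$ These
two spaces generate $\ssl(U).$ Thus $\cc(\lambda,n)=\gl(U),$ and we finish as
in Theorem \ref{main}.
\end{proof}

\begin{rmk}
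In general the exceptional orbits cannot be avoided. On $V(0)_0$ the operators
$K_{\a,m}$ with $m\neq0$ are scalars, so only the Casimir operators of $\g$
matter. If $\g\neq\ssl_2,\ssl_3,$ there is a finite dimensional simple
$\g$-module whose zero weight space is reducible under these operators
\cite{MT}. This module occurs as $V_0$ at every sufficiently large level.
\end{rmk}

\section{The pure braid group $P_W$}

Let $V_q$ be the irreducible integrable $U_q(\widehat\g)$-module over $\Q(q)$
with the same highest weight as $V.$ Let $T_i=T'_{i,1}$ be Lusztig's operators
on $V_q$ \cite[Section 5.2]{Lu}. They define an action of the braid group $B_W$
\cite[Section 39.4]{Lu}, and the pure braid group $P_W=\ker(B_W\to W)$
preserves each weight space of $V_q.$

Let ${\mathcal O}$ be the localization of $\Q[q]$ at $q=1.$ The highest weight
vector generates, under the Chevalley generators $F_i,$ an
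${\mathcal O}$-lattice in $V_q$ whose reduction at $q=1$ is the standard
rational form of $V$ \cite[Section 33.1]{Lu}. The operators $T_i^{\pm1}$
preserve this lattice. Up to a sign on each weight space, their reductions are
the usual lifts of the simple reflections.

The following passage from a Lie algebra to a Zariski closure is of a standard
kind; see \cite{M} for the case of Hecke algebras.

\begin{thm}\label{dense}
For every weight of $V_q$ outside finitely many $W$-orbits, the image of $P_W$
is Zariski dense in the general linear group of the weight space. In
particular, the weight space is an absolutely irreducible $P_W$-module. If $\g$
is simply laced and $k=1,$ this holds for every weight.
\end{thm}

\begin{proof}
Fix a weight for which the conclusion of Theorem \ref{main} holds. Let $U_q$
and $U$ be the corresponding weight spaces of $V_q$ and $V,$ and let $G$ be the
Zariski closure of the image of $P_W$ in $GL(U_q).$

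Let $v$ be a highest weight vector of weight $a$ for the $i$-th copy of
$U_{q_i}(\ssl_2).$ By \cite[Proposition 5.2.2]{Lu},
$$T_i^2F_i^{(j)}v=(-1)^aq_i^{2j(a-j)+a}F_i^{(j)}v.$$
Define an operator $N_i$ on $V_q$ by $N_iF_i^{(j)}v=(2j(a-j)+a)F_i^{(j)}v.$
Then $T_i^4=q_i^{2N_i}.$

On a given weight space, $a-2j$ is fixed. So the eigenvalues $[j]_i[a-j+1]_i$
of $F_iE_i$ on that space remain distinct at $q=1,$ and $N_i$ is a polynomial
in $F_iE_i$ with coefficients in ${\mathcal O}.$ Hence $N_i$ preserves the
lattice. Its reduction is $e_if_i+f_ie_i,$ where $e_i,f_i$ are the Chevalley
generators of $\widehat\g.$ This is a nonzero multiple of $\kappa_{\a_i},$
where $\a_i$ is the $i$-th simple root of $\widehat\g.$

Given a real root $\gamma,$ write $\gamma=w\a_i,$ choose a lift $T_w\in B_W$ of
$w,$ and set $N_\gamma=T_wN_iT_w^{-1}.$ This operator is diagonalizable with
integer eigenvalues, preserves the lattice, and reduces to a nonzero multiple
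of $\kappa_\gamma.$ The element $T_wT_i^4T_w^{-1}$ of $P_W$ acts as
$q_i^{2N_\gamma}.$ Since $q_i$ has infinite order, $G$ contains the
one-parameter subgroup $z\mapsto z^{N_\gamma}.$ So the Lie algebra of $G$
contains $N_\gamma.$

By Theorem \ref{main}, some iterated commutators of the $\kappa_\gamma$ form a
basis of $\gl(U).$ The same commutators of the $N_\gamma$ are linearly
independent at $q=1,$ and hence form a basis of $\gl(U_q).$ Thus $G=GL(U_q).$
The last assertion follows in the same way from Proposition \ref{one}.
\end{proof}

\begin{rmk}
Theorem \ref{dense} remains true when $q$ is specialized to any transcendental
complex number. By the main theorem of \cite{AT1}, it also applies to the
equivariant monodromy of the Casimir connection of $\widehat\g$ with a formal
parameter.
\end{rmk}

\begin{thebibliography}{TUY}

\bibitem[AT1]{AT1} A. Appel and V. Toledano Laredo, Monodromy of the Casimir
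connection of a symmetrisable Kac-Moody algebra, arXiv:1512.03041.

\bibitem[AT2]{AT2} A. Appel and V. Toledano Laredo, Pure braid group actions on
category ${\mathcal O}$ modules, arXiv:2208.05331.

\bibitem[DW]{DW} C. Dong and Q. Wang, The structure of parafermion vertex
operator algebras: general case, {\em Comm. Math. Phys.} {\bf 299} (2010),
783--792.

\bibitem[FK]{FK} I. Frenkel and V. Kac, Basic representations of affine Lie
algebras and dual resonance models, {\em Invent. Math.} {\bf 62} (1980),
23--66.

\bibitem[GS]{GS} R. Guralnick and J. Saxl, Generation of finite almost simple
groups by conjugates, {\em J. Algebra} {\bf 268} (2003), 519--571.

\bibitem[K]{K} V. Kac, {\em Infinite Dimensional Lie Algebras}, 3rd ed.,
Cambridge University Press, 1990.

\bibitem[Kw]{Kw} O. K. Kwon, Irreducible representations of braid groups via
quantized enveloping algebras, {\em J. Algebra} {\bf 183} (1996), 898--912.

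\bibitem[LL]{LL} J. Lepowsky and H. Li, {\em Introduction to Vertex Operator
Algebras and Their Representations}, Progress in Math. {\bf 227},
Birkh\"auser, 2004.

\bibitem[LP]{LP} J. Lepowsky and M. Primc, {\em Structure of the Standard
Modules for the Affine Lie Algebra $A_1^{(1)}$}, Contemp. Math. {\bf 46},
Amer. Math. Soc., 1985.

\bibitem[LW]{LW} J. Lepowsky and R. L. Wilson, The structure of standard
modules, I, {\em Invent. Math.} {\bf 77} (1984), 199--290.

\bibitem[Lu]{Lu} G. Lusztig, {\em Introduction to Quantum Groups}, Progress in
Math. {\bf 110}, Birkh\"auser, 1993.

\bibitem[M]{M} I. Marin, L'alg\`ebre de Lie des transpositions,
{\em J. Algebra} {\bf 310} (2007), 742--774.

\bibitem[MT]{MT} J. J. Millson and V. Toledano Laredo, Casimir operators and
monodromy representations of generalised braid groups,
{\em Transform. Groups} {\bf 10} (2005), 217--254.

\bibitem[S]{S} J.-P. Serre, Groupes alg\'ebriques associ\'es aux modules de
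Hodge-Tate, {\em Ast\'erisque} {\bf 65} (1979), 155--188.

\bibitem[TUY]{TUY} A. Tsuchiya, K. Ueno and Y. Yamada, Conformal field theory
on universal family of stable curves with gauge symmetries,
{\em Adv. Stud. Pure Math.} {\bf 19} (1989), 459--566.

\end{thebibliography}

\end{document}
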